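\documentclass[prd,preprint,tightenlines,nofootinbib,eqsecnum]{revtex4}
\usepackage{amsmath,amssymb,bm,slashed}
\newcommand{\av}[1]{[\![\,#1\,]\!]}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\title{Exact thermodynamics of accelerated and rotating fermion gas\\ and absence of instability at Unruh temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the local mean values for a free Dirac gas in a general global equilibrium, with arbitrary mass, chemical potential and temperature, and with real acceleration and vorticity of arbitrary magnitude and relative orientation. Each mean value is a single absolutely convergent integral along the complexified world line of the fluid. It is holomorphic in the half-plane $\re T>0$, so there is no transition at the Unruh temperature $T_U$ or at any other positive temperature. For massless fermions the integral reduces to one residue. This proves that the mean value of every local bilinear operator is a polynomial in temperature, chemical potential, acceleration and vorticity. For pure acceleration we establish the duality with conical geometry for the whole Green function, at all masses and temperatures. The density operator fixes the boundary condition at the apex of the cone, and this condition excludes the transition reported earlier. The energy density is negative below $T_U$ for every mass, but the heat capacity is positive and the state is passive.
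\end{abstract}

\maketitle

%================
\section{Introduction}
\label{Sec:intro}
%================

The matter produced in heavy-ion collisions is both vortical and strongly accelerated. In equilibrium the two effects are described by the Zubarev density operator \cite{Zubarev,BGB}, in which the temperature $T$, the acceleration $\bm a$ and the vorticity $\bm\omega$ are independent parameters. The acceleration sets its own scale, the Unruh temperature \cite{Unruh}
\begin{equation}
T_U=\frac{a}{2\pi}\,,\qquad a=|\bm a|\,,
\end{equation}
and at $T\lesssim T_U$ an expansion in $a/T$ cannot be trusted without further argument.

Prokhorov, Teryaev and Zakharov \cite{PTZ19} studied this region for massless fermions without rotation or chemical potential. They observed that the fourth-order perturbative energy density
\begin{equation}
\rho=\frac{7\pi^2T^4}{60}+\frac{T^2a^2}{24}-\frac{17a^4}{960\pi^2}
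\label{old}
\end{equation}
agrees at $T\ge T_U$ with Dowker's result on a cone \cite{Dowker87}. They continued it below $T_U$ by an integral representation fitted to (\ref{old}), found a jump of $\partial_T^2\rho$ at $T_U$, and interpreted the jump as an instability. They also asked for a general theorem behind the polynomial form of (\ref{old}). In a later paper \cite{PTZ23} they required the modes on the cone to be finite at the apex. This gave a different continuation, in which $\partial_T\rho$ is already discontinuous.

The most general solution available so far is that of Palermo, Buzzegoli and Becattini \cite{PBB}, which builds on \cite{BBP}. It is a formal series for imaginary acceleration and vorticity. Real values are reached by a prescription, analytic distillation, that discards the non-analytic terms (see also \cite{BP}). For massless fermions this gives polynomial currents and energy-momentum tensor, with acceleration and rotation together. Related formal sums over images appear in \cite{AC}. A prescription that removes non-analytic terms cannot by itself decide whether a transition occurs.

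Direct calculations with real parameters exist for special flows. These include rigid rotation \cite{AW}, pure acceleration \cite{CD,BK,Magnus}, and a model calculation in an accelerating and rotating frame \cite{Zhu}. In particular, the Rindler mode sums of Ref.~\cite{Magnus} are regular at $T_U$, in conflict with \cite{PTZ19,PTZ23}.

In this paper we solve the general problem directly for real $\bm a$ and $\bm\omega$, with any mass $m$ and chemical potential $\mu$. The main result is the representation (\ref{main}) of the two-point function. It gives the energy-momentum tensor, the currents and the condensate as the one-dimensional integrals (\ref{Tmn})--(\ref{cond}). From it we prove that all local mean values are analytic in $T$, and that they are polynomial when $m=0$. We also prove that the pressure of a massive accelerated gas is isotropic and is given by the effective potential at all temperatures, as was found numerically in \cite{Magnus}. Finally, we extend the duality with the cone below $T_U$ and locate the origin of the conflict just mentioned.

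The method has several precursors. Contour representations of Green functions on a cone go back to Sommerfeld and Carslaw and were brought into field theory by Dowker \cite{Dowker77}. Our formula is their analogue for an arbitrary Killing flow. The role of the Huygens principle in the Unruh effect was noticed in \cite{Ooguri}. The short-distance regularity of equilibrium states for everywhere timelike flows was proved in \cite{SV}.

The paper is organized as follows. Section \ref{Sec:exact} defines the state and gives the exact mean values. Section \ref{Sec:poly} proves polynomiality and derives the Sommerfeld-type integrals valid for any mass. Section \ref{Sec:dual} treats the duality with the cone, and Section \ref{Sec:stab} the region $T<T_U$. The discussion and conclusions are in Sections \ref{Sec:disc} and \ref{Sec:concl}. The proof of the main formula and the spinor algebra are given in Appendices \ref{App:proof} and \ref{App:alg}.

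%================
\section{Exact mean values in accelerated and rotating fermion gas}
\label{Sec:exact}
%================

\subsection{The equilibrium state}

We use the signature $(+,-,-,-)$. Global equilibrium is described by
\begin{equation}
\hat\rho=\frac1Z\exp\Big\{-b_\mu\hat P^\mu+\frac12\varpi_{\mu\nu}\hat J^{\mu\nu}+\zeta\hat Q\Big\}\,,
\label{zub}
\end{equation}
with the Killing field $\beta^\mu(x)=b^\mu+\varpi^\mu{}_\nu x^\nu$. Fix a point $x_0$ at which $\beta$ is future timelike. Let $T=1/\sqrt{\beta^2(x_0)}$, $\mu=\zeta T$, and
\begin{equation}
\xi(x)=T\beta(x)=u+\Omega\,(x-x_0)\,,\qquad u^2=1\,,\qquad\Omega=T\varpi\,.
\end{equation}
In the rest frame of $u$ the matrix $\Omega$ acts as $\Omega(v^0,\bm v)=(\bm a\cdot\bm v,\ \bm a v^0+\bm\omega\times\bm v)$. We write $\omega^\mu=(0,\bm\omega)$ and $\omega=|\bm\omega|$.

Let $x(\tau)$ be the integral curve of $\xi$ starting at $x$. It is an entire function of $\tau$:
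\begin{equation}
x(\tau)=x_0+e^{\tau\Omega}(x-x_0)+z(\tau)\,,\qquad z(\tau)=\int_0^\tau e^{\tau'\Omega}u\,d\tau'\,.
\label{orbit}
\end{equation}
The spinor generator $\Sigma=\frac14\Omega_{\mu\nu}\gamma^\mu\gamma^\nu$ satisfies $[\Sigma,\slashed v]=\gamma\cdot(\Omega v)$. We identify solutions of the Dirac equation with their Cauchy data in $\mathfrak h=L^2(\mathbb R^3,\mathbb C^4)$. The flow acts on $\mathfrak h$ as the unitary group
\begin{equation}
(e^{-ith}f)(x)=e^{-t\Sigma}f(x(t))\,.
\label{flow}
\end{equation}
The self-adjoint generator $h$ commutes with the projectors $\Pi_\pm$ onto positive and negative Minkowski frequencies.

As usual in infinite volume, the trace $Z$ does not exist, and (\ref{zub}) stands for a state obeying the Kubo--Martin--Schwinger (KMS) condition. For free fermions with any self-adjoint $h$ this state exists and is unique. It obeys Wick's theorem, with one-particle density matrix
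\begin{equation}
n(h)=\frac{1}{1+e^{(h-\mu)/T}}
\label{nh}
\end{equation}
(see \cite{BR}, Sec.~5.2.4 and Example 5.3.2). This does not require $\xi$ to be timelike everywhere. The Minkowski vacuum has density matrix $\Pi_-$. Hence, for any spinor matrix $\Gamma$,
\begin{equation}
\langle:\!\bar\psi(y)\Gamma\psi(x)\!:\rangle=\tr\,\Gamma W(x,y)\,,\qquad
W(x,y)=\sum_j\big([n(h)-\Pi_-]f_j\big)(x)\,\bar f_j(y)\,,
\label{Wdef}
\end{equation}
where $f_j$ is an orthonormal basis of $\mathfrak h$ and the sum is a distribution.

\subsection{Integral along the world line}

The vacuum two-point function is a boundary value of
\begin{equation}
S(z)=(i\slashed\partial+m)w_1=i\,w_2\,\slashed z+m\,w_1\,,\qquad
w_j=\frac{m^jK_j(m\ell)}{4\pi^2\ell^{\,j}}\,,\qquad\ell=\sqrt{-z^2}\,,
\label{S}
\end{equation}
where $\re\ell>0$ and $K_j$ is the Macdonald function. Note that $\partial_\mu w_j=z_\mu w_{j+1}$. We transport $S$ along the flow and define
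\begin{equation}
F(\tau;x,y)=e^{-\tau\Sigma}\,S\big(x(\tau)-y\big)\,.
\end{equation}
This function does not depend on $T$ or $\mu$. They enter only through the linear operation
\begin{equation}
\av{g}=\frac{1}{2i}\Big(\int_{\mathbb R-i\delta}-\int_{\mathbb R+i\delta}\Big)d\tau\,k(\tau)\,g(\tau)\,,\qquad
k(\tau)=\frac{T\,e^{i\mu\tau}}{\sinh\pi T\tau}\,.
\label{bracket}
\end{equation}
Our main result is the following.

{\it There are a neighbourhood $U$ of $x_0$ and a number $\delta_0>0$, depending only on $\xi$, such that for all $m\ge0$, $T>0$, real $\mu$, and $0<\delta<\min(\delta_0,1/T)$,}
\begin{equation}
W(x,y)=\av{F(\tau;x,y)}\,,\qquad x,y\in U\,.
\label{main}
\end{equation}
{\it The function $F$ and each of its derivatives in $x$ and $y$ are bounded on the lines $\im\tau=\pm\delta$, locally uniformly in $x$ and $y$.}

The proof is in Appendix \ref{App:proof}. Its idea is that a small imaginary step along a timelike orbit leads into the tube where positive-frequency solutions are holomorphic, and real Poincar\'e transformations never lead out of this tube. Since $k$ decays exponentially, $W$ is smooth, and we may differentiate under the integral and then put $x=y=x_0$.

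To write the results explicitly, let $\pm\kappa_1$ and $\pm i\kappa_2$ be the eigenvalues of $\Omega$:
\begin{equation}
\kappa_1^2-\kappa_2^2=a^2-\omega^2\,,\qquad\kappa_1\kappa_2=|\bm a\cdot\bm\omega|\,,\qquad\kappa_{1,2}\ge0\,.
\end{equation}
Split $u=u_1+u_2$ into its parts in the boost plane and in the rotation plane,
\begin{equation}
u_1=\frac{(\Omega^2+\kappa_2^2)u}{\kappa_1^2+\kappa_2^2}\,,\qquad
u_1^2=\chi=\frac{a^2+\kappa_2^2}{\kappa_1^2+\kappa_2^2}\ge1\,,\qquad u_2^2=1-\chi\,,
\end{equation}
and introduce
\begin{gather}
s_1=\frac{2}{\kappa_1}\sinh\frac{\kappa_1\tau}{2}\,,\quad
s_2=\frac{2}{\kappa_2}\sin\frac{\kappa_2\tau}{2}\,,\quad
c_1=\cosh\frac{\kappa_1\tau}{2}\,,\quad c_2=\cos\frac{\kappa_2\tau}{2}\,,\nonumber\\
X=s_1c_2\,u_1+s_2c_1\,u_2\,,\qquad Y=s_1c_1\,u_1+s_2c_2\,u_2\,,\nonumber\\
\sigma=z(\tau)^2=\chi s_1^2+(1-\chi)s_2^2\,.
\label{defs}
\end{gather}
The traces are evaluated in Appendix \ref{App:alg}. With $w_j$ taken at $\ell=\sqrt{-\sigma}$, the normal-ordered mean values at $x_0$ are
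\begin{align}
T^{\mu\nu}=\tfrac i2\langle\bar\psi\gamma^\mu\overset{\leftrightarrow}{\partial}{}^\nu\psi\rangle&=-4\,\av{c_1c_2\,w_2\,g^{\mu\nu}+w_3\,X^\mu Y^\nu}\,,\label{Tmn}\\
j^\mu=\langle\bar\psi\gamma^\mu\psi\rangle&=4i\,\av{w_2\,X^\mu}\,,\label{jV}\\
j_5^\mu=\langle\bar\psi\gamma^\mu\gamma_5\psi\rangle&=-2\,\omega^\mu\,\av{s_1s_2\,w_2}\,,\label{jA}\\
\langle\bar\psi\psi\rangle&=4m\,\av{c_1c_2\,w_1}\,.\label{cond}
\end{align}
The Belinfante tensor is the symmetric part of (\ref{Tmn}), and $\rho=T^{\mu\nu}u_\mu u_\nu$. Eq.~(\ref{jA}) shows that the axial current is exactly parallel to the vorticity for every mass and acceleration.

The case $\kappa_1=\kappa_2=0$ follows by continuity of the integrands in $\Omega$. There $c_1c_2=1$, $s_1s_2=\tau^2$, $X=\tau u-\tau^3\Omega^2u/12$, $Y=\tau u+\tau^3\Omega^2u/6$ and $\sigma=\tau^2+a^2\tau^4/12$.

\subsection{Analyticity in temperature}
\label{Sec:hol}

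Keep $\xi$ fixed, so that $\bm a$ and $\bm\omega$ are fixed, and let $T$ be complex. The poles of $k$ are at $\tau=ij/T$, $j\in\mathbb Z$. They stay off the contour throughout the disc $\re(1/T)>\delta$. In this disc $k$ decays as $e^{-\pi\re T\,|\re\tau|}$, while $F$ and its derivatives are bounded and independent of $T$. The integral (\ref{main}) is therefore holomorphic in the disc. The functions obtained for different $\delta$ agree for real $T$, and the discs exhaust the right half-plane as $\delta\to0$. Thus:

{\it For any $m$, $\mu$, $\bm a$ and $\bm\omega$, the mean value of every local bilinear operator extends to a holomorphic function in the half-plane $\re T>0$.}

By Wick's theorem the same holds for normal-ordered products of any number of fields.

%================
\section{Polynomiality and exact Sommerfeld integrals}
\label{Sec:poly}
%================

\subsection{Massless fermions}

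For $m=0$ we have $w_2=1/(2\pi^2\sigma^2)$ and $w_3=-2/(\pi^2\sigma^3)$, and $S$ is a rational function. It has no cut at timelike separations, which is the Huygens principle. We use this to close the contour.

Let $g(\tau)$ be a derivative of $F$ of order $N$ in $x$ and $y$, taken at $x=y=x_0$. It is an entire function of exponential type divided by a power of $\sigma(\tau)$. The only zero of $\sigma$ in the strip $|\im\tau|\le\delta$ is $\tau=0$. Indeed, for real $\tau$ we have $\sigma\ge s_1^2\ge\tau^2$, because $\chi\ge1$ and $s_2^2\le\tau^2$. For non-real $\tau$ in the strip the vector $\im z(\tau)$ is timelike (Appendix \ref{App:proof}), which excludes $z^2=0$.

By (\ref{defs}), $|\sigma|\to\infty$ uniformly in the strip as $\re\tau\to\pm\infty$. The same is true in the degenerate case. Hence $g=O(e^{C|\re\tau|})$ there, with $C$ independent of $T$. For $\pi T>C$ the contour can be closed at both ends, and it encloses only $\tau=0$:
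\begin{equation}
\av{g}=\pi\,\mathrm{Res}_{\tau=0}\,k(\tau)g(\tau)=[\tau^0]\ \frac{\pi T\tau}{\sinh\pi T\tau}\,e^{i\mu\tau}g(\tau)\,.
\label{res}
\end{equation}
Here $[\tau^0]$ is the constant term of the Laurent series. Both sides are holomorphic in $\re T>0$, so (\ref{res}) holds for all $T>0$.

By (\ref{orbit}) and the homogeneity of $S$, the function $\tau^{N+3}g(\tau)$ is a power series in $\tau\Omega$. The other factors in (\ref{res}) are power series in $(T\tau)^2$ and $\mu\tau$. We conclude:

{\it For $m=0$ and all $T>0$, the rest-frame mean value of a bilinear operator with $N$ derivatives is a homogeneous polynomial of degree $N+3$ in $T$, $\mu$, $\bm a$ and $\bm\omega$, even in $T$.}

The expansion in acceleration and vorticity thus terminates, and there is no nonperturbative remainder. This answers the question raised in \cite{PTZ19}. An anomaly, which was suggested there as the mechanism, is not needed.

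Inserting the Laurent series of Appendix \ref{App:alg} into (\ref{res}), we find
\begin{align}
\rho={}&\frac{7\pi^2T^4}{60}+\frac{\mu^2T^2}{2}+\frac{\mu^4}{4\pi^2}+(a^2+3\omega^2)\Big(\frac{T^2}{24}+\frac{\mu^2}{8\pi^2}\Big)\nonumber\\
&+\frac{45\omega^4+46a^2\omega^2+44(\bm a\cdot\bm\omega)^2-51a^4}{2880\pi^2}\,,\label{rho0}\\
j_5^\mu={}&\Big(\frac{T^2}{6}+\frac{\mu^2}{2\pi^2}+\frac{\omega^2+3a^2}{24\pi^2}\Big)\omega^\mu\,.\label{j50}
\end{align}
These formulas serve as checks. Eq.~(\ref{rho0}) reduces to (\ref{old}) at $\omega=\mu=0$, and (\ref{j50}) reproduces the third-order result of \cite{PTZ18}. Polynomials for combined acceleration and rotation at $\mu=0$ were first obtained by distillation \cite{PBB}.

Eq.~(\ref{res}) also explains why distillation works. If the contour in (\ref{bracket}) is formally pushed outwards onto the poles of $k$, one obtains at $\mu=0$ the sum over images
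\begin{equation}
\sum_{j\ge1}(-1)^{j+1}\big[g(-ij/T)+g(ij/T)\big]\,.
\end{equation}
For real acceleration this step is not allowed, since it ignores the singularities of $g$. Distillation amounts to expanding $g$ in a Laurent series and summing each power with the Dirichlet function $\eta$. Since $\pi T\tau/\sinh\pi T\tau=2\sum_{l\ge0}(-1)^l\eta(2l)(T\tau)^{2l}$, and $\eta(-2l)=0$ for $l\geq1$, the outcome is exactly (\ref{res}).

\subsection{Pure acceleration and arbitrary mass}

Let $\bm\omega=0$. Then $u_2=0$ and $c_2=1$. With $s=\frac2a\sinh\frac{a\tau}{2}$ and $c=\cosh\frac{a\tau}{2}$ we have $X=su$, $Y=scu$ and $\sigma=s^2$. Eq.~(\ref{Tmn}) takes the form of an ideal fluid,
\begin{equation}
T^{\mu\nu}=(\rho+P)u^\mu u^\nu-Pg^{\mu\nu}\,,\qquad P=4\av{c\,w_2}\,,\qquad\rho=-4\av{c\,(w_2+s^2w_3)}\,.
\label{fluid}
\end{equation}
From $\partial_mw_2=-mw_1$ and (\ref{cond}) we get
\begin{equation}
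\partial P/\partial m=-\langle\bar\psi\psi\rangle\,.
\end{equation}
So the pressure is isotropic, and $-P$ is the effective potential obtained by integrating the condensate over the mass. These are the two properties found numerically, at $\mu=0$, in \cite{Magnus}.

On the lower line $\im s<0$. There, with $E=\sqrt{\bm p^2+m^2}$, the plane-wave expansion of $w_1$ and of its second derivatives gives
\begin{equation}
\big\{w_1,\ w_2,\ -(w_2+s^2w_3)\big\}=\int\frac{d^3p}{(2\pi)^3\,2E}\,\Big\{1,\ \frac{\bm p^2}{3},\ E^2\Big\}\,e^{-iEs}\,.
\end{equation}
The substitution $\tau\to-\tau$ maps the upper line to the lower one and reverses the sign of $\mu$. Since $|\im s|$ grows as $e^{a|\re\tau|/2}$, the integrals over $\tau$ and $\bm p$ converge absolutely and can be interchanged. We obtain
\begin{gather}
\big\{\rho,\ P,\ \langle\bar\psi\psi\rangle\big\}=2\int\frac{d^3p}{(2\pi)^3}\,\Big\{E,\ \frac{\bm p^2}{3E},\ \frac mE\Big\}\big[f_+(E)+f_-(E)\big]\,,\label{kin}\\
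f_\pm(E)=\frac{T}{2i}\int_{\mathbb R-i\delta}d\tau\,\frac{\cosh(a\tau/2)}{\sinh\pi T\tau}\,
\exp\Big(\pm i\mu\tau-\frac{2iE}{a}\sinh\frac{a\tau}{2}\Big)\,.\label{f}
\end{gather}
These integrals replace the fitted representation of \cite{PTZ19}. They hold for all $m$, $\mu$ and $T$, and the functions $f_\pm$ do not depend on the mass. They need not be positive.

At $a=0$, Eq.~(\ref{f}) is the Fermi distribution. At $\mu=0$ and $T=T_U$ it becomes $\frac{1}{2\pi i}\int e^{-iEs}ds/s$ along a path below $s=0$. Closing the path downwards gives
\begin{equation}
f_\pm(E)\big|_{T=T_U,\ \mu=0}=0\,,
\label{unruh}
\end{equation}
as the Unruh effect requires. At $\mu=0$ and $T=3T_U$ the integrand acquires the factor $(1+a^2s^2/3)^{-1}$, so that $f_\pm=\frac12e^{-\sqrt3E/a}$. For $m=0$ this gives $\rho=2a^4/(3\pi^2)$, in agreement with (\ref{old}).

%================
\section{Duality with conical geometry at all temperatures}
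\label{Sec:dual}
%================

In this section $\bm\omega=0$ and $\mu=0$. Let $r>0$ be the distance from the horizon on the initial surface, so that $r=1/a$ at $x_0$. The flow preserves Cauchy data supported in $r>0$. On such data (\ref{flow}) gives $h=ah_0$, with
\begin{equation}
h_0=-i\alpha_3\big(r\partial_r+\tfrac12\big)+r\,\big(-i\bm\alpha_\perp\cdot\bm\nabla_\perp+m\gamma^0\big)\,,\qquad\bm\alpha=\gamma^0\bm\gamma\,.
\end{equation}
This operator is self-adjoint for the measure $dr\,d^2x_\perp$.

The correlator $\langle\psi\psi^\dagger\rangle$ in the state (\ref{nh}), at imaginary rapidity $-i\theta$ with $0<\theta<a/T$, is
\begin{equation}
G(\theta)=\frac{e^{-\theta h_0}}{1+e^{-ah_0/T}}=\frac Ta\sum_{j\in\mathbb Z}\frac{e^{-i\lambda_j\theta}}{h_0-i\lambda_j}\,,\qquad
\lambda_j=\Big(j+\frac12\Big)\frac{T}{T_U}\,.
\label{G}
\end{equation}
The second form is its antiperiodic Fourier series. Thus $G$ inverts $\partial_\theta+h_0=r\gamma^0(\slashed D+m)$, where
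\begin{equation}
\slashed D=\gamma^0\frac1r\partial_\theta-i\gamma^3\Big(\partial_r+\frac1{2r}\Big)-i\bm\gamma_\perp\cdot\bm\nabla_\perp
\end{equation}
is the Dirac operator, in the polar frame, on the cone
\begin{equation}
ds^2=r^2d\theta^2+dr^2+d\bm x_\perp^2\,,\qquad\theta\simeq\theta+a/T\,.
\end{equation}
The statistical correlator is therefore a Green function on the cone for every $m$ and $T$. It remains to find which one.

Fix the transverse momentum and let $M=\sqrt{\bm p_\perp^2+m^2}>0$. The matrices $\alpha_3$ and $(\bm\alpha_\perp\cdot\bm p_\perp+m\gamma^0)/M$ are Hermitian, anticommute and square to one. We may take them to be two copies of the Pauli matrices $\sigma_3$ and $-\sigma_2$. The equation $(h_0-i\lambda)\Phi=0$ then reads
\begin{equation}
\big(r\partial_r+\tfrac12+\lambda\big)\Phi_1=Mr\,\Phi_2\,,\qquad\big(r\partial_r+\tfrac12-\lambda\big)\Phi_2=Mr\,\Phi_1\,.
\label{radial}
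\end{equation}
It suffices to take $\lambda>0$, since the resolvent for $-\lambda$ is the adjoint one. With $I_\pm=I_{\lambda\pm1/2}(Mr)$ and $K_\pm=K_{\lambda\pm1/2}(Mr)$, two independent solutions are
\begin{equation}
\Phi_I=\binom{I_+}{I_-}\sim r^{\lambda-1/2}\,,\qquad\Phi_K=\binom{K_+}{-K_-}\sim r^{-\lambda-1/2}\qquad(r\to0)\,.
\label{sol}
\end{equation}

The resolvent in (\ref{G}) is a bounded operator on $L^2(dr)$. For every $\lambda>0$, only $\Phi_I$ is square integrable with this measure at $r=0$, and only $\Phi_K$ at infinity. Using $I_+K_-+I_-K_+=1/(Mr)$ to fix the jump at $r=r'$, we obtain
\begin{equation}
\frac{1}{h_0-i\lambda}(r,r')=iM\times
\begin{cases}
\Phi_K(r)\,\big(I_-,\ I_+\big)(r')\,,& r>r'\,,\\[2pt]
\Phi_I(r)\,\big(-K_-,\ K_+\big)(r')\,,& r<r'\,.
\end{cases}
\label{resolvent}
\end{equation}
This establishes the duality in the following form.

{\it For all $m\ge0$ and $T>0$, the Euclidean correlator of the state (\ref{zub}) is the Green function on the cone of angle $a/T$ whose partial waves contain, at the apex, Bessel functions of orders $|\lambda_j|\pm\frac12$.}

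For $T\ge T_U$ all these orders are non-negative, and $G$ is the usual cosmic-string propagator \cite{FS,Linet,BK}. The coincidence of energy densities observed in \cite{PTZ19} is a special case.

%================
\section{Absence of instability at Unruh temperature}
\label{Sec:stab}
%================

\subsection{The region $T<T_U$}

By Section \ref{Sec:hol}, no derivative of a local mean value can jump at $T_U$, whatever the mass, chemical potential and vorticity. In particular, (\ref{old}) is exact for all $T>0$. For $1/3<\nu<1$, where $\nu=T/T_U$, the continuations of Refs.~\cite{PTZ19} and \cite{PTZ23} differ from (\ref{old}) by
\begin{equation}
\frac{a^4}{8\pi^2}\,\nu(1-\nu)^2(1+\nu)\qquad\text{and}\qquad-\frac{a^4}{8\pi^2}\,\nu^2(1-\nu^2)\,,
\end{equation}
respectively. Neither is the energy density of the state (\ref{zub}). We now show how each construction produces a threshold at $T_U$.

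The representation of \cite{PTZ19} contains Fermi distributions with imaginary chemical potentials $\pm ia/2$. These are visible in the exact formula (\ref{f}), where they come from the spinor factor $\cosh(a\tau/2)$. If $\frac2a\sinh\frac{a\tau}{2}$ in the exponent is replaced by $\tau$, then $f_+$ turns into
\begin{equation}
\tfrac12\big[n(E-ia/2)+n(E+ia/2)\big]\,.
\end{equation}
After this replacement the integral converges absolutely only if $a/2<\pi T$, that is, if $T>T_U$. In the exact integral the exponential decays doubly exponentially along the contour, and no such condition arises.

Ref.~\cite{PTZ23} requires the modes of $\slashed D^2$ to be finite at the apex. This selects the orders $|\lambda_j\pm\frac12|$. They differ from $|\lambda_j|\pm\frac12$ exactly when $|\lambda_j|<\frac12$, that is, below the temperatures $T_U/(2j+1)$, $j\ge0$. For $0<\lambda<\frac12$, however, (\ref{sol}) shows that no nonzero solution of the Dirac system (\ref{radial}) is finite at the apex. Replacing $I_{\lambda-1/2}$ by $I_{1/2-\lambda}$ makes the spinor propagator more singular, because applying $\slashed D$ gives
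\begin{equation}
\frac1r\big(r\partial_r+\tfrac12-\lambda\big)I_{1/2-\lambda}(Mr)=M\,I_{-1/2-\lambda}(Mr)\sim r^{-\lambda-1/2}\,.
\end{equation}
This is not in $L^2(dr)$, so the resulting kernel is not the resolvent in (\ref{G}).

The temperatures $T_U/(2j+1)$ do have a geometric meaning. For $\lambda<\frac12$ both solutions (\ref{sol}) are square integrable at the apex with the conical measure $r\,dr$, as is known from the theory of Dirac operators on cones \cite{Chou}. Below $T_U$ the geometry alone therefore does not determine the Green function. The density operator does, and its choice (\ref{resolvent}) is analytic in $\lambda$.

\subsection{Stability}

{\it Heat capacity.} Let $\bm\omega=0$ and $\mu=0$, with any mass. By (\ref{Fdiag}) below, $\tr\,\slashed uF(\tau;x_0,x_0)=4isw_2$. Since $\partial_\tau w_2=sc\,w_3$, Eq.~(\ref{fluid}) can be written as $\rho=\av{i\partial_\tau\tr\,\slashed uF}$. By (\ref{VV}) and the spectral theorem,
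\begin{equation}
\tr\,\slashed uF(\tau;x_0,x_0)=\pm\int e^{-iE\tau}\,dN_\pm(E)\,,\qquad\im\tau=\mp\delta\,,
\end{equation}
with positive measures $N_\pm$ on the real line. The finite measures $e^{\mp\delta E}dN_\pm$ have moments of all orders, because their Fourier transforms are smooth. Eq.~(\ref{fermi}) then gives $\rho=\int En\,dN_+-\int E(1-n)\,dN_-$, and
\begin{equation}
\frac{\partial\rho}{\partial T}=\int\frac{E^2\,\big[dN_+(E)+dN_-(E)\big]}{4T^2\cosh^2(E/2T)}>0\,.
\end{equation}
The inequality is strict because $sw_2$ is not constant, so the measures are not concentrated at $E=0$. Together with (\ref{unruh}), this shows that $\rho$ has the sign of $T-T_U$ for every mass. The negative energy density noticed in \cite{PTZ19} is thus real, but it comes with a positive and analytic heat capacity.

{\it Passivity.} A KMS state at positive temperature is completely passive \cite{PW}. No cyclic process, acting on any number of copies of the system, lowers the mean value of the generator of its evolution. Here that generator is the second quantization of $h-\mu$. Hence no such process can extract comoving energy from the gas at fixed charge, on either side of $T_U$.

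{\it Independence of the boundary conditions.} One may ask whether a wall near the horizon could select a different state. Smooth data with compact support in $r>0$ are dense in the Hilbert space of the wedge. By finite propagation speed they are invariant under the boost flow. They therefore form a core for $h$ (\cite{RS}, Theorem VIII.11).

Let $h_\epsilon$ be the generator with any self-adjoint boundary condition at $r=\epsilon$, extended by zero to $r<\epsilon$. It agrees with $h$ on each vector of the core once $\epsilon$ is small. Hence $h_\epsilon\to h$ in the strong resolvent sense, and $n(h_\epsilon)\to n(h)$ strongly (\cite{RS}, Theorems VIII.25 and VIII.20). Every such regularization leads to the same state. The same argument, with the core $C_0^\infty(\mathbb R^3,\mathbb C^4)$, applies to a general flow in containers that grow to fill space.

%================
\section{Discussion}
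\label{Sec:disc}
%================

It was proposed in \cite{PTZ19,PTZ23} that hadronization proceeds through the decay of an unstable state with $T<T_U$. Our results show that the free Dirac gas in equilibrium provides neither the transition nor an extractable energy for this scenario. A mechanism of this kind would have to involve interactions or a departure from equilibrium, and we make no statement about either. In mean-field models, where transitions come from a gap equation, Eq.~(\ref{cond}) supplies the exact fermion loop for a constant mass and arbitrary $\mu$, $\bm a$ and $\bm\omega$.

Two further limits should be kept in mind. First, all statements concern points where $\beta$ is timelike. Mean values generally diverge where $\beta$ becomes null. For example, (\ref{old}) grows as $r^{-4}$ near the horizon unless $T=T_U$. Second, the medium is unbounded. A rotating gas confined inside its light cylinder has additional boundary contributions, which we have not calculated.

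%================
\section{Conclusions}
\label{Sec:concl}
%================

We have expressed the local mean values of a free Dirac gas in an arbitrary global equilibrium as convergent integrals along the world line of the fluid. No expansion in acceleration or vorticity, and no continuation from imaginary values, is involved.

The representation shows that these mean values are analytic at all positive temperatures. For massless fermions it reduces to a residue, which proves polynomiality for every local bilinear operator and justifies analytic distillation in this case. For pure acceleration it gives exact Sommerfeld-type integrals with a distribution function that is independent of the mass.

The duality between the density operator and conical geometry holds for the full Green function, for every mass, and on both sides of the Unruh temperature. Below $T_U$ the cone needs a boundary condition at its apex. With the condition dictated by the density operator, the gas passes through $T_U$ smoothly.

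\appendix

%================
\section{Proof of the world-line representation}
\label{App:proof}
%================

Let $\mathcal T_\pm$ be the tube of complex points $z$ for which $\mp\im z$ is future timelike. For $f\in\mathfrak h$ the solution $\Pi_\pm f$ extends holomorphically to $\mathcal T_\pm$, since its plane waves $e^{\mp ip\cdot z}$ decay exponentially in $|\bm p|$ there. By the Cauchy--Schwarz inequality the evaluation maps
\begin{equation}
\mathcal E_\pm(z):\mathfrak h\to\mathbb C^4\,,\qquad\mathcal E_\pm(z)f=(\Pi_\pm f)(z)\,,
\end{equation}
are bounded and depend holomorphically on $z\in\mathcal T_\pm$. The usual spin sums give
\begin{equation}
\mathcal E_\pm(z)\,\mathcal E_\pm(z')^\dagger\gamma^0=\pm S(z-z'^*)\,.
\label{EE}
\end{equation}

For real $x$ and small real $\theta$ we have $\im x(\mp i\theta)=\mp\theta\,\xi(x)+O(\theta^3)$. So there are a neighbourhood $U$ of $x_0$ and $\delta_0>0$ such that $x(\mp i\theta)\in\mathcal T_\pm$ for $x\in U$ and $0<\theta<\delta_0$. The real flow consists of proper orthochronous Poincar\'e transformations, which preserve the tubes. Hence $x(\tau)\in\mathcal T_\pm$ in the whole strip $0<\mp\im\tau<\delta_0$. In this strip define $V_\pm(\tau,x)=e^{-\tau\Sigma}\mathcal E_\pm(x(\tau))$. The continuation of (\ref{flow}) to the tube gives
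\begin{equation}
V_\pm(\tau+t,x)=V_\pm(\tau,x)\,e^{-ith}\,,\qquad t\in\mathbb R\,.
\label{cov}
\end{equation}

We first show that, as distributions on $U$,
\begin{equation}
(\Pi_\pm f)(x)=V_\pm(\mp i\theta,x)\,e^{\pm\theta h}f\,,\qquad f\in\mathrm{Dom}\,e^{\pm\theta h}\,,\quad0<\theta<\delta_0\,.
\label{shift}
\end{equation}
Consider the upper sign; the lower one is treated in the same way. Let $g\in\mathfrak h$ have a compactly supported Fourier transform. Then $\Pi_+g$ is entire and is bounded on the closure of $\mathcal T_+$. The function $e^{-\tau\Sigma}(\Pi_+g)(x(\tau))$ is entire in $\tau$ and grows at most exponentially in the strip $-\theta\le\im\tau\le0$. It equals $(\Pi_+e^{-ith}g)(x)$ at $\tau=t$, and $V_+(-i\theta,x)e^{-ith}g$ at $\tau=t-i\theta$.

Multiply this function by $e^{-\tau^2/4}$, in arbitrary units, and apply Cauchy's theorem to the strip. Since
\begin{equation}
\int dt\,e^{-(t-i\theta)^2/4}e^{-ith}=2\sqrt\pi\,e^{\theta h-h^2}\,,
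\end{equation}
we obtain (\ref{shift}) for $f=e^{-h^2}g$. After smearing in $x$ both sides are continuous in $g$, so this holds for every $g\in\mathfrak h$. The vectors $e^{-h^2}g$ include all vectors of bounded spectral support for $h$. These form a core for $e^{\theta h}$, and (\ref{shift}) follows.

Now fix $0<\delta<\min(\delta_0,1/T)$ and write $V_\pm(x)=V_\pm(\mp i\delta/2,x)$. Put $n_+=n$ and $n_-=1-n$, so that
\begin{equation}
n(h)-\Pi_-=n_+(h)\Pi_+-n_-(h)\Pi_-\,.
\end{equation}
The functions $e^{\pm\delta E}n_\pm(E)$ are bounded on the real line because $\delta<1/T$. We may therefore apply (\ref{shift}), with $\theta=\delta/2$, to the range of $n_\pm(h)^{1/2}$. Doing so in both arguments of (\ref{Wdef}) gives
\begin{equation}
W(x,y)=\sum_\pm\pm\,V_\pm(x)\,e^{\pm\delta h}n_\pm(h)\,V_\pm(y)^\dagger\gamma^0\,.
\label{WV}
\end{equation}

The integral $\int_0^\infty dt\,T\sin(Et)/\sinh(\pi Tt)=\frac12\tanh(E/2T)$, together with half of the residue at $\tau=0$, gives
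\begin{equation}
\frac1{2i}\int_{\mathbb R\mp i\delta}d\tau\,k(\tau)\,e^{-iE\tau}=\pm\,n_\pm(E)\,.
\label{fermi}
\end{equation}
Since $k(t\mp i\delta)$ is absolutely integrable in $t$, the spectral theorem yields
\begin{equation}
\pm\,e^{\pm\delta h}n_\pm(h)=\frac1{2i}\int dt\,k(t\mp i\delta)\,e^{-ith}\,.
\label{opfermi}
\end{equation}

It remains to identify the matrix elements of $e^{-ith}$. From (\ref{EE}), (\ref{cov}) and $\gamma^0\Sigma^\dagger\gamma^0=-\Sigma$,
\begin{equation}
V_\pm(x)\,e^{-ith}\,V_\pm(y)^\dagger\gamma^0=\pm\,e^{-\tau_1\Sigma}S\big(x(\tau_1)-y(\tau_2)\big)e^{\tau_2\Sigma}\,,
\end{equation}
with $\tau_1=t\mp i\delta/2$ and $\tau_2=\pm i\delta/2$. By Poincar\'e covariance of $S$, the right-hand side is unchanged by a common real shift of $\tau_1$ and $\tau_2$. By holomorphy it is also unchanged by a common imaginary shift, as long as $x(\tau_1)-y(\tau_2)$ stays in $\mathcal T_\pm$. This is the case all the way to $\tau_2=0$. Therefore
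\begin{equation}
V_\pm(x)\,e^{-ith}\,V_\pm(y)^\dagger\gamma^0=\pm\,F(t\mp i\delta;x,y)\,.
\label{VV}
\end{equation}
Substituting (\ref{opfermi}) and (\ref{VV}) into (\ref{WV}) proves (\ref{main}). Finally, $e^{-ith}$ is unitary and $V_\pm(x)$ is real analytic in $x$ in the operator norm. So (\ref{VV}) bounds $F$ and each of its derivatives in $x$ and $y$ uniformly in $t$.

%================
\section{Spinor traces and Laurent series}
\label{App:alg}
%================

For $\kappa_1^2+\kappa_2^2>0$, Minkowski space is the orthogonal sum of a timelike plane on which $\Omega^2=\kappa_1^2$ and a spacelike plane on which $\Omega^2=-\kappa_2^2$. Accordingly $\Sigma=\Sigma_1+\Sigma_2$, where the two terms commute and $e^{-\tau\Sigma_j}=c_j-s_j\Sigma_j$. The matrix $\slashed u_j$ anticommutes with $\Sigma_j$ and commutes with the other term. From (\ref{orbit}),
\begin{equation}
z(\tau)=e^{\tau\Omega/2}(s_1u_1+s_2u_2)\,,\qquad(1+e^{-\tau\Omega})\,z(\tau)=2Y\,.
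\label{zY}
\end{equation}
The first relation gives $\sigma$ in (\ref{defs}). It also gives
\begin{equation}
e^{-\tau\Sigma}\slashed z=s_1e^{-\tau\Sigma_2}\slashed u_1+s_2e^{-\tau\Sigma_1}\slashed u_2=\slashed X-\tfrac12s_1s_2\{\Sigma,\slashed u\}\,.
\end{equation}
In the rest frame $\Sigma=\frac12\bm\alpha\cdot\bm a-\frac i2\gamma_5\,\bm\alpha\cdot\bm\omega$, so $\{\Sigma,\slashed u\}=-i\gamma_5\slashed\omega$. Hence
\begin{equation}
F(\tau;x_0,x_0)=i\,w_2\,\slashed X-\tfrac12s_1s_2\,w_2\,\gamma_5\slashed\omega+m\,w_1\,e^{-\tau\Sigma}\,.
\label{Fdiag}
\end{equation}
With $\tr\,e^{-\tau\Sigma}=4c_1c_2$ this yields (\ref{jV})--(\ref{cond}).

For the energy-momentum tensor, note that $v\cdot(\partial_x-\partial_y)$ applied to $x(\tau)-y$ gives $(1+e^{\tau\Omega})v$. By (\ref{zY}) this derivative turns $w_2$ into $2w_3\,Y\cdot v$. It turns $e^{-\tau\Sigma}\slashed z$ into $\{e^{-\tau\Sigma},\slashed v\}$, whose trace with $\gamma^\mu$ is $8c_1c_2v^\mu$. The mass term does not contribute to the trace. Thus
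\begin{equation}
\tfrac i2\,v\cdot(\partial_x-\partial_y)\,\tr\,\gamma^\mu F=-4\big[c_1c_2\,w_2\,v^\mu+w_3\,X^\mu\,(Y\cdot v)\big]\,,
\end{equation}
which is (\ref{Tmn}).

For $m=0$ we use $Y\cdot u=\sigma'/2$ and find
\begin{equation}
\rho=\frac{2}{\pi^2}\av{R}\,,\qquad R=\frac{2\sigma'\,(X\cdot u)}{\sigma^3}-\frac{c_1c_2}{\sigma^2}\,,\qquad
j_5^\mu=-\frac{\omega^\mu}{\pi^2}\av{s_1s_2/\sigma^2}\,.
\end{equation}
Put $b_1=a^2-\omega^2$, $b_2=\bm a\cdot\bm\omega$ and $B=\chi\kappa_1^4+(1-\chi)\kappa_2^4=a^2b_1+b_2^2$. Then (\ref{defs}) gives
\begin{align}
\sigma&=\tau^2+\frac{a^2}{12}\tau^4+\frac{B}{360}\tau^6+\dots\,,\qquad
c_1c_2=1+\frac{b_1}{8}\tau^2+\frac{b_1^2-4b_2^2}{384}\tau^4+\dots\,,\nonumber\\
X\cdot u&=\tau+\Big(\frac{b_1}{8}-\frac{a^2}{12}\Big)\tau^3+\Big(\frac{b_1^2}{384}-\frac{B}{480}\Big)\tau^5+\dots\,,\qquad
s_1s_2=\tau^2+\frac{b_1}{24}\tau^4+\dots\,.
\end{align}
Consequently
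\begin{align}
R&=\frac3{\tau^4}-\frac{a^2+3\omega^2}{8\tau^2}+\Big(\frac{b_1^2}{128}+\frac{b_2^2}{96}-\frac{a^2b_1}{48}+\frac{a^4}{144}-\frac{B}{360}\Big)+O(\tau^2)\,,\nonumber\\
\frac{s_1s_2}{\sigma^2}&=\frac1{\tau^2}-\frac{\omega^2+3a^2}{24}+O(\tau^2)\,.
\end{align}
The even part of the thermal factor in (\ref{res}) is
\begin{equation}
1-\Big(\frac{\pi^2T^2}{6}+\frac{\mu^2}{2}\Big)\tau^2+\Big(\frac{7\pi^4T^4}{360}+\frac{\pi^2T^2\mu^2}{12}+\frac{\mu^4}{24}\Big)\tau^4+\dots\,.
\end{equation}
The constant terms of the products give (\ref{rho0}) and (\ref{j50}).

\end{document}
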